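\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\FF{\mathbb F}
\def\PP{\mathbb P}
\def\p{\mathfrak p}
\def\A{\mathcal A}
\def\E{\mathcal E}
\def\T{\mathcal T}
\def\X{\mathcal X}
\def\Fr{\mathrm{Fr}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Shimura curves of arbitrary genus]{Schwarzian equations and Hecke
operators on Shimura curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang computed Hecke operators on Shimura curves of genus zero from a
Schwarzian differential equation, a modular equation and some known
eigenvalues. We show that none of these has to be given, and that the
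genus and the totally real base field can be arbitrary. The curve and
its elliptic points modulo $\p^{n+1}$ yield the Schwarzian equation and
the Hecke operators at $\p$ in all even weights modulo $\p^n$, through
$n$ explicit linear systems over a finite field. We also express the
Hecke operator at any power of a good prime as a sum of residues of a
kernel formed from solutions of the Schwarzian equation.
\end{abstract}
\maketitle

\section{Introduction}

Consider a quaternion division algebra $B$ over a totally real field
$F$, split at a single real place. Put $G=B^\times/F^\times$, and let
$U$ be a compact open subgroup of $G(\mathbb A_f)$. The \emph{Shimura
curve} of level $U$ is the canonical model $X$ over $F$ of
$$
  G(F)\backslash(\C-\R)\times G(\mathbb A_f)/U .
$$
It is irreducible over $F$, and its complex components are compact
quotients of the upper half-plane. For $F=\Q$, the curves attached to
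Eichler orders and their Atkin--Lehner quotients are of this form.

Let $a_1,\ldots,a_r$ be the elliptic points of $X$, of orders
$e_1,\ldots,e_r$. An automorphic form $f$ of weight $k=2\kappa\ge2$ is
identified with $f(\tau)\,d\tau^\kappa$, so that the forms defined over
$F$ make up the space
$$
  S_k=H^0\Big(X,\Omega^{\kappa}
  \big(\textstyle\sum_i\lfloor\kappa(1-1/e_i)\rfloor a_i\big)\Big).
$$
If $t\in F(X)$ is nonconstant and
$f(\tau)\,d\tau^\kappa=g\,dt^\kappa$, then $f=gy^k$, where
$y=t'(\tau)^{1/2}$ solves the \emph{Schwarzian differential equation}
\begin{equation}\label{eq:DE}
  \frac{d^2y}{dt^2}+Qy=0,\qquad Q=\tfrac12\{\tau,t\}.
\end{equation}
Here $\{h,t\}=h'''/h'-\frac32(h''/h')^2$, with derivatives taken with
respect to $t$. The local exponents determine $Q\,dt^2$ only up to a
form of weight $4$, whose coordinates are called the accessory
parameters.

For curves of genus zero, Yang \cite{Yang} wrote down a basis of $S_k$
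in terms of \eqref{eq:DE} and gave a method for computing the Hecke
operator $T_p$ on it. The method takes as input the accessory
parameters, the modular equation of level $p$, and some eigenvalues
supplied by the Jacquet--Langlands correspondence. He posed the
problems of finding the Schwarzian equations and of treating higher
genus. In the sequel \cite{Yang2}, he names the accessory parameters as
the main obstacle to a general method.

In this paper we remove the restriction on the genus together with all
three inputs. Let $\p$ be a prime of $F$ not dividing the discriminant
of $B$, the level, or any $e_i$. We prove in Theorem \ref{thm:main}
that $Q$ and the Hecke operators at $\p$, suitably normalized, are
obtained modulo $\p^n$ from the marked curve $(X,a_i,e_i)$ modulo
$\p^{n+1}$, by solving $n$ explicit linear systems over a finite field.
The same systems serve for all weights. In genus zero, the input is
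just the list of values of a Hauptmodul at the elliptic points, with
their orders. No CM point, covering or fundamental domain is used. The
primes dividing the $e_i$ are reached in Remark \ref{rem:wild}.

Our second result, Theorem \ref{thm:kernel}, is a closed formula for
the Hecke operators. Let $y_1,y_2$ be solutions of \eqref{eq:DE} with
Wronskian $1$ on a supersingular residue disc at $\p$. Let $\pi$ be a
uniformizer and $q$ the norm of $\p$. With
$K(s,t)=y_1(s)y_2(t)-y_2(s)y_1(t)$, we have for even $n$
$$
  \T_{\p^n}(g\,dt^\kappa)=-\Bigg(\sum_{|t|\le\rho_n}\Res\,
  g(t)\frac{(\partial_sK(s,t))^{k-1}}{K(s,t)}\,dt\Bigg)ds^\kappa,
  \qquad \rho_n=|\pi|^{q^{1-n}/(q+1)} .
$$
For $n=0$ this is Cauchy's formula, and the Hecke operators appear as
the $\p$-adic contour grows. For odd $n$ a similar formula holds with a
second bilinear kernel, which is also determined by \eqref{eq:DE}.

Schwarzian equations of particular curves have been found from
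coverings by Elkies \cite{Elkies}, Tu \cite{Tu} and Sijsling
\cite{Sijsling}. Geng \cite{Geng} recently obtained recurrences for
forms of weight $2$ on curves of genus one and two, conditionally on
numerically recognized coefficients. Voight and Willis \cite{VW} and
Nelson \cite{Nelson} evaluate forms numerically. The cohomological
algorithms of \cite{GV,BP} give the Hecke module, without realizing it
by differentials on the curve.

Our arguments rest on the canonical lifting of Frobenius. Ihara
\cite{Ihara1} showed that it determines the Schwarzian equation, and in
\cite{Ihara2} he studied the deformations of the Frobenius
correspondence plus its transpose. For $F_\p=\Q_p$ with $p$ odd, the
principle that a lifted curve determines its Frobenius-invariant
projective connection belongs to the theory of Mochizuki
\cite{Mochizuki} and its version in \cite{LSYZ}. Our first linear
system comes from the rank two bundle used in that theory. The second
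system, which is based on the regularity of a trace, involves no
divided powers and works for every local field $F_\p$. In Section
\ref{sec:kernel} we use Dwork's continuation by Frobenius \cite{Dwork}.
The description there of the zeros of the kernel is the counterpart of
the theorem of Gross and Hopkins \cite{GH} that the fibres of the
Lubin--Tate period map are isogeny classes.

Throughout, an equation of $X$ and its elliptic points are taken as
given. As in \cite{Yang}, we do not consider Hecke operators at primes
dividing the discriminant or the level.

\section{Schwarzian equations and liftings of Frobenius}

\begin{Notation}
A prime $\p$ of $F$ is \emph{good} if $B$ splits at $\p$ and
$U=\mathrm{PGL}_2(O)U^\p$, where $O$ is the ring of integers of $F_\p$.
Fix a good prime, with uniformizer $\pi$ and residue field $\FF_q$ of
characteristic $p$. Let $W$ be the completion of the maximal unramified
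extension of $O$, let $L\subset\C_p$ be its fraction field, and let
$\sigma$ be the Frobenius automorphism of $L/F_\p$.

Let $X_0$ be the curve with Iwahori level at $\p$. Its two maps
$p_1,p_2:X_0\to X$ have degree $q+1$ and are interchanged by the
Atkin--Lehner involution. We put
$$
  \T_\p=p_{1*}p_2^*=p_{2*}p_1^*,\qquad \T_{\p^0}=1,\qquad
  \T_{\p^{n+1}}=\T_\p\T_{\p^n}-q\T_{\p^{n-1}} .
$$
These operators act on forms, functions and divisors. For $F=\Q$, the
operator $T_p$ of \cite{Yang} is $p^{\kappa-1}\T_p$.
\end{Notation}

Until the proof of Theorem \ref{thm:main} we assume that $X$ has no
elliptic points. Then $p_1$ and $p_2$ are \'etale, and the degree
$\chi$ of $\Omega$ on a geometric component is positive. We shall use
the congruence relation in the following form.

\begin{Proposition}[\cite{Carayol,Jarvis,Buzzard}]\label{prop:model}
The curve $X$ has a smooth projective model $\X$ over $O$, and $X_0$
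has a regular model $\X_0$ on which $p_1,p_2$ are finite and flat. Let
$\bar X$ be the special fibre of $\X$, with $q$-th power Frobenius
$\Fr$. The special fibre of $\X_0$ consists of two copies $\Pi,\Pi'$ of
$\bar X$, which cross transversally and are interchanged by the
involution. On them $(p_1,p_2)$ equals $(1,\Fr)$ and $(\Fr,1)$,
respectively.
\end{Proposition}

The references treat $B^\times$ at sufficiently small level; see
\cite[Section 10]{Jarvis} and, for $F=\Q$, \cite[Theorem
4.7]{Buzzard}. Our curves are quotients of theirs by finite groups
acting freely on the generic fibre. Now a nontrivial automorphism of a
smooth proper curve of genus at least $2$ has nontrivial reduction. If
it fixes a point of the special fibre, Weierstrass preparation
therefore gives a fixed point in the generic fibre. So the quotient
maps are \'etale, and the description descends.

Let $S=p_1(\Pi\cap\Pi')$ be the set of \emph{supersingular} points. For
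a geometric point $x\in S$ put $x'=\Fr(x)$. Then $x'\in S$ and
$\Fr(x')=x$. A \emph{coordinate} at $x$ is an element $t$ such that the
completed local ring of $\X_W$ at $x$ is $W[[t]]$. Its conjugate
$s=t^\sigma$ is a coordinate at $x'$, and $\Fr^*s=t^q$ modulo $\pi$.

The crossing $(x,x')$ is the only point of $\X_0$ in $p_1^{-1}(x)$. By
regularity, its completed local ring is $R=W[[a,b]]/(ab-\pi)$, where
$b=0$ defines $\Pi$ and $a=0$ defines $\Pi'$. We write $t$ and $s$ for
$p_1^*t$ and $p_2^*s$. Their restrictions to the two branches show that
\begin{equation}\label{eq:local}
  t=au_1+b^qu_2,\qquad s=bu_3+a^qu_4,\qquad s-t^q=bu_5,
  \qquad u_i\in R^\times .
\end{equation}

The map $p_1$ identifies the formal completion of $\X_0$ along
$\Pi-\Pi'$ with that of $\X$ along $\bar X-S$. Hence
$$
  \varphi=p_2p_1^{-1}
$$
is an endomorphism of the latter which lifts $\Fr$. It is finite and
flat of degree $q$, and we denote its trace by $\varphi_*$.

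\begin{Lemma}\label{lem:phi}
The lifting $\varphi$ has the following properties.
\begin{enumerate}
\item $\T_\p=\varphi^*+\varphi_*$.
\item For $x\in S$, the reduction of $(\varphi^*s-t^q)/\pi$ has a
simple pole at $x$.
\item The map $d\varphi/\pi:\varphi^*\Omega\to\Omega$ is an
isomorphism. The reduction $H_0$ of its inverse is a section of
$\Omega^{q-1}$ on $\bar X$ with divisor $2S$. In particular, $S$ has
$(q-1)\chi/2$ points on each geometric component.
\end{enumerate}
\end{Lemma}

\begin{proof}
The two terms in (1) are the contributions of $\Pi$ and $\Pi'$. By
\eqref{eq:local} we have $(s-t^q)/\pi=u_5/a$, which gives (2).

Since $p_1$ and $p_2$ are \'etale over $F$, the divisor of $d\varphi$
is vertical. So on each geometric component, $d\varphi$ is a power of
$\pi$ times an isomorphism. The component meets $S$, since otherwise
$\Omega^{q-1}$ would be trivial on it. By (2), the reduction of
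$d\varphi/\pi$ has a double pole at every point of $S$. Thus the power
of $\pi$ is the first, and (3) follows.
\end{proof}

Let $\A$ be the $\pi$-adic completion of the semilocal ring of $\X$ at
the generic points of $\bar X$. Choose $t\in F(X)\cap\A$ such that $dt$
generates $\Omega$ at these points. By the lemma,
$$
  u=\frac1\pi\,\frac{d(\varphi^*t)}{dt}\in\A^\times .
$$
The first formula below is essentially Ihara's \cite{Ihara1}, and the
second is classical.

\begin{Proposition}\label{prop:formulas}
We have $Q\in F(X)$ and
\begin{equation}\label{eq:Q}
  4Q\,dt^2=\sum_{i=0}^\infty(\varphi^*)^i
  \left(\Big(2\frac{u''}u-3\frac{u'^2}{u^2}\Big)dt^2\right),
\end{equation}
where the $i$-th term lies in $\pi^{2i}\A\,dt^2$. For
$g\,dt^\kappa\in S_k$ with $g\in\A$, we have
\begin{equation}\label{eq:T}
  \pi^{\kappa-1}\T_\p(g\,dt^\kappa)=
  \Big(\pi^{k-1}u^\kappa\varphi^*g+\pi^{-1}\varphi_*(u^{-\kappa}g)\Big)
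  dt^\kappa .
\end{equation}
Both right-hand sides are integral. Modulo $\pi^n$, they depend on
$\varphi$ only through its reduction modulo $\pi^{n+1}$.
\end{Proposition}

\begin{proof}
The maps $p_1,p_2$ are induced by fractional linear transformations of
$\tau$. The chain rule for the Schwarzian derivative therefore gives
\begin{equation}\label{eq:inv}
  p_1^*(Q\,dt^2)-p_2^*(Q\,dt^2)
  =\tfrac12\{p_2^*t,p_1^*t\}\,p_1^*dt^2 .
\end{equation}
The poles of $Q$ are bounded by a divisor defined over $F$, so this is
a finite linear system over $F$ for $Q$. An $F$-rational solution
$\omega$ of the homogeneous system satisfies $\omega=\varphi^*\omega$.
It is zero, because $\varphi^*$ maps $\A\,dt^2$ into $\pi^2\A\,dt^2$.
Hence the complex solution is unique and is defined over $F$.
Restricting \eqref{eq:inv} to the completion along $\Pi$ and iterating,
we get \eqref{eq:Q}.

Formula \eqref{eq:T} restates Lemma \ref{lem:phi}(1). Since $\Fr$ is
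inseparable, $\varphi_*\A\subset\pi\A$. Finally, $\varphi$ modulo
$\pi^{n+1}$ determines both $u$ and $\pi^{-1}\varphi_*$ modulo $\pi^n$.
\end{proof}

\section{Computing the Schwarzian equation and the Hecke operators}

We now recover $S$ and $\varphi$ from $\X$ alone. By a \emph{lifting
modulo $\pi^n$} over an open set $V\subset\bar X$ we mean an
$O$-endomorphism, reducing to $\Fr$, of the corresponding open
subscheme of $\X\otimes O/\pi^n$. If $V$ is affine, every such lifting
extends to one modulo $\pi^{n+1}$, because $\X$ is smooth. If $\psi$ is
one extension, the others are
$$
  \psi+\pi^nv:\ h\longmapsto\psi^*h+\pi^nv(h),
$$
where $v$ runs over the sections on $V$ of
$\Fr^*\Omega^{-1}=\Omega^{-q}$, regarded as derivations along $\Fr$.

Cover $\bar X$ by affine open sets $V_i$. Choose arbitrary liftings
$\psi_i$ modulo $\pi^2$ over them, and put
$c_{ij}=(\psi_i-\psi_j)/\pi$. Our first linear system is
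\begin{equation}\label{eq:first}
  M_j=M_i+c_{ij}H,\qquad N_j=N_i+2c_{ij}M_i+c_{ij}^2H,
\end{equation}
in the unknowns
$$
  H\in H^0(\bar X,\Omega^{q-1}),\qquad M_i\in H^0(V_i,\Omega^{-1}),
  \qquad N_i\in H^0(V_i,\Omega^{-q-1}).
$$
The equations bound the poles of $M_i$ and $N_i$ in terms of those of
the $c_{ij}$, so the system is finite.

\begin{Lemma}\label{lem:first}
On each geometric component, the solutions of \eqref{eq:first} form a
space of dimension one. For a nonzero solution, $H$ has divisor $2S$
and
$$
  \varphi\equiv\psi_i+\pi M_i/H\pmod{\pi^2}.
$$
\end{Lemma}

\begin{proof}
Let $\delta_i$ be the reduction of $(\varphi-\psi_i)/\pi$. By Lemma
\ref{lem:phi}(2), its poles in $V_i$ are the points of $S\cap V_i$, and
they are simple. Since $\delta_j=\delta_i+c_{ij}$, the triple
$(H_0,H_0\delta_i,H_0\delta_i^2)$ is a solution.

Let $(H,M_i,N_i)$ be any solution. The expressions
$N_i-2\delta_iM_i+\delta_i^2H$ agree on overlaps. They define a section
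of $\Omega^{-q-1}(2S)$, a bundle of degree $-2\chi$, so they vanish.
Their double poles then show that $H$ vanishes on $S$. Hence the
$M_i-\delta_iH$, which also agree on overlaps, define a regular section
of $\Omega^{-1}$, and this too is zero. It follows that
$M_i=\delta_iH$ and $N_i=\delta_i^2H$. As $N_i$ is regular, $H$
vanishes on $2S$ and is a constant multiple of $H_0$.
\end{proof}

Once $S$ is known, we work over the affine curve $\bar X-S$. For each
$x\in S$, choose a coordinate $s$ at $x'$, defined over a finite
extension of $O$, and use the coordinate $t=s^\sigma$ at $x$. Write
$W_n=W/\pi^n$. A lifting $\psi$ modulo $\pi^n$ differs from $\Fr$ by
nilpotents. It therefore induces maps $W_n((s))\to W_n((t))$ and
$W_n((t))\to W_n((s))$, each making its target free of rank $q$ over
its source. Using the first map and the trace of the second, we define
$$
  E_x(\psi)=\text{the polar part of }\ \psi^*s+\psi_*s\in W_n((t)).
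$$
For $h\in\bar\FF_q((s))$, we write uniquely
$h=\sum_{i=0}^{q-1}h_i(s^q)s^i$ and put $\mathcal Ch=h_{q-1}(t)$.

\begin{Lemma}\label{lem:second}
Let $n\ge1$. Let $\psi$ be a lifting modulo $\pi^{n+1}$ over $\bar X-S$
with $\psi\equiv\varphi\pmod{\pi^n}$. Then $\pi^n$ divides each
$E_x(\psi)$, and the linear system
\begin{equation}\label{eq:second}
  \text{polar part at $x$ of }\ \big(v(s)-\mathcal C(v(t))\big)
  =-\pi^{-n}E_x(\psi)\qquad(x\in S)
\end{equation}
has exactly one solution $v\in H^0(\bar X-S,\Omega^{-q})$. It satisfies
$\varphi\equiv\psi+\pi^nv\pmod{\pi^{n+1}}$. If $d\ge1$ bounds the pole
orders of all the $E_x(\psi)$, then it bounds those of $v$.
\end{Lemma}

\begin{proof}
We have $E_x(\varphi)=0$, because $\varphi^*s+\varphi_*s$ is the trace
of $s$ from $R$ to $W[[t]]$.

Let us replace $\psi$ by $\psi+\pi^nv$. This adds $\pi^nv(s)$ to
$\psi^*s$. To find the change in $\psi_*s$, let $P(Z,t)$ be the
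characteristic polynomial of $s$ over $W_{n+1}((t))$ with respect to
$\psi$. Thus $P(s,\psi^*t)=0$ and $P\equiv Z^q-t\pmod\pi$. With
$h=v(t)$ we have $P(s,\psi^*t+\pi^nh)=-\pi^nh$. So the new
characteristic polynomial is
$$
  P(Z,t)+\pi^n\sum_{i=0}^{q-1}h_i(t)Z^i,
$$
and the trace changes by $-\pi^n\mathcal Ch$. Consequently
\eqref{eq:second} says that $E_x(\psi+\pi^nv)=0$ for all $x$. This
holds for $v=(\varphi-\psi)/\pi^n$, which also proves the divisibility.

Suppose that the largest pole order of a section $v$ is $\ell\ge2$,
attained at $x$. Then $v(s)$ has a pole of order $\ell$ at $x$, whereas
$\mathcal C(v(t))$ has a pole of order at most $(\ell+q-1)/q<\ell$. The
left side of \eqref{eq:second} therefore has a pole of order exactly
$\ell$. This gives the bound. It also shows that a solution of the
homogeneous system is a global section of $\Omega^{-q}(S)$. That bundle
has degree $-(q+1)\chi/2$ on each component, so the solution is unique.
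\end{proof}

We can now prove the main result, with elliptic points allowed.

\begin{Theorem}\label{thm:main}
Let $X$ be a Shimura curve of any genus over a totally real field, with
elliptic points $a_i$ of orders $e_i$. Let $\p$ be a good prime
dividing no $e_i$, and let $n\ge1$. The marked curve $(X,a_i)$ has good
reduction at $\p$. Starting from its reduction modulo $\p^{n+1}$ and
the integers $e_i$, solve \eqref{eq:first} once and \eqref{eq:second}
$n-1$ times, using orbifold charts at the elliptic points. The result
is $\varphi$ modulo $\p^{n+1}$. Formulas \eqref{eq:Q} and \eqref{eq:T}
then give, modulo $\p^n$,
\begin{enumerate}
\item the coefficient $4Q$ of the Schwarzian differential equation;
\item the operator $\pi^{k/2-1}\T_\p$ on the $\p$-integral forms in
$S_k$, for every even $k\ge2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Without elliptic points, this follows from Lemmas \ref{lem:first} and
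\ref{lem:second} and Proposition \ref{prop:formulas}.

In general, choose a normal open subgroup $U'$ of $U$, with the same
component at $\p$, whose curve has no elliptic points. Let $\X'$ be its
smooth model, and put $\Delta=U/U'$. By the argument following
Proposition \ref{prop:model}, an element of order $p$ of $\Delta$
fixing a geometric point of the special fibre would give an elliptic
point of order divisible by $p$. So the stabilizers have order prime to
$p$, and each of them acts on a suitable coordinate by roots of unity.
It follows that $\X=\X'/\Delta$ is smooth and that the $a_i$ extend to
disjoint sections over $W$. This is the unique smooth model of the
hyperbolic marked curve. Moreover, $\X'$ is a finite \'etale cover of
the orbifold, or root stack, obtained from $\X$ by extracting an
$e_i$-th root of a local equation of each $a_i$. This orbifold depends
only on the given data.

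We pose the two systems on the orbifold. Liftings exist over its affine
open sets since it is smooth and tame, and they pull back to
$\Delta$-equivariant liftings on $\X'$. Solutions pull back to
solutions on $\X'$, so the uniqueness assertions persist. Solutions
exist because $\varphi$ commutes with $\Delta$ and $H_0$ is invariant.
Formulas \eqref{eq:Q} and \eqref{eq:T} descend for the same reason.

It remains to see that $E_x$ can be computed without knowing $\X'$ when
$x\in S$ is elliptic of order $e$. A lifting on the orbifold gives the
maps between the charts at $x$ and $x'$ only up to $e$-th roots of
unity. The root of unity in $\psi^*s$ is absorbed in the choice of the
coordinate $s$. Replacing $\psi^*t$ by $\zeta\psi^*t$ multiplies the
coefficient of $t^{-1}$ in $\psi_*s$ by $\zeta$. By Lemma
\ref{lem:phi}(2) and $E_x(\varphi)=0$, the coefficients of $t^{-1}$ in
$\varphi^*s$ and $\varphi_*s$ are opposite and nonzero modulo $\pi^2$.
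Hence the correct choice of $\zeta$ is the only one for which $E_x$
vanishes modulo $\pi^2$. It is known once \eqref{eq:first} is solved.
\end{proof}

\begin{Remark}\label{rem:wild}
The graph of $\varphi$ is Zariski dense in the image of $X_0$ in
$X\times X$, and $X_0$ is birational to this image. So the theorem also
determines the modular equation and the curve $X_0$.

This gives access to a good prime $\p$ dividing some $e_i$. Choose a
good prime $\mathfrak l$, prime to all $e_i$, which is inert in the CM
field of every elliptic point. Such primes exist by Chebotarev's
theorem, applied to complex conjugation. An elliptic element fixes no
edge of the Bruhat--Tits tree at $\mathfrak l$. Hence the curve with
Iwahori level at $\mathfrak l$ has no elliptic points. The theorem at
$\mathfrak l$ determines this curve, and the theorem applies to it at
$\p$.
\end{Remark}

\begin{Remark}
The quantities computed lie in $F$, and the theorem gives them to
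arbitrary $\p$-adic precision. When there are no elliptic points, a
modular equation recognized from these approximations can be certified
as follows. Let $C\subset X\times X$ be a symmetric effective divisor
whose closure reduces to the graph of $\Fr$ plus its transpose. At a
crossing of the two graphs, the closure has a local equation $ab=c$
with $c\in\pi W$. Here $c=0$ exactly when $C$ has a singular point with
this reduction. Suppose that this is so at every crossing outside $S$,
as it is for the Hecke correspondence. Then one branch of $C$ is the
graph of a lifting $\psi$ over $\bar X-S$. Since $\psi^*+\psi_*$ is the
trace of a finite flat map, $E_x(\psi)=0$ for $x\in S$. Lemma
\ref{lem:second} and induction give $\psi=\varphi$. Thus $C$ is the
Hecke correspondence, and \eqref{eq:inv} gives $Q$ exactly.
\end{Remark}

\section{Hecke operators as sums of residues}\label{sec:kernel}

Let $\p$ be any good prime. Shrinking $U^\p$ does not change the Hecke
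translates of a form, so we again assume that there are no elliptic
points. If $\p$ divides no $e_i$, this only means that we work in an
orbifold chart.

Fix $x\in S$ and a coordinate $t$ at $x$. Let $D$ and $D'$ be the
residue discs of $x$ and $x'$ over $\C_p$, with coordinates $t$ and
$t^\sigma$. We regard them as disjoint even if $x=x'$. The Schwarzian
equation in the coordinate $t$ has no singularity on $D$, and
$Q\in W[[t]][1/p]$. Since it is defined over $F$, the equation on $D'$
is its conjugate under $\sigma$. Let $y_1,y_2\in L[[t]]$ be solutions
with $y_1y_2'-y_1'y_2=1$. For a $2\times2$ matrix $m=(m_{ij})$ over
$L$, put
$$
  K_0(s,t)=y_1(s)y_2(t)-y_2(s)y_1(t),\qquad
  K_1(s,t)=\sum_{i,j}m_{ij}\,y_i^\sigma(s)y_j(t).
$$
Finally, let $\rho_n=|\pi|^{q^{1-n}/(q+1)}$ for $n\ge0$. Then
$\rho_0\rho_1=|\pi|$ and $\rho_{n+1}^q=\rho_n$.

\begin{Theorem}\label{thm:kernel}
With this notation, the following hold.
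\begin{enumerate}
\item The products $y_iy_j$ converge on $D$.
\item Up to a scalar, there is exactly one $m\ne0$ for which
$K_1(t^q,t)^2$ has bounded coefficients. It is invertible, and
$K_1(t^q,t)^2\in\pi\det(m)W[[t]]$.
\item Take this $m$, and let $n\ge0$. For even $n$, let $K=K_0$, $d=1$
and $s\in D$. For odd $n$, let $K=K_1$, $d=\det m$ and $s\in D'$. If
$|s|\le\rho_0$, then the zeros of $K(s,\cdot)$ in $|t|\le\rho_n$ are
simple and form the divisor $\T_{\p^n}(s)$. For every $f\in S_k$, with
$f=g(t)\,dt^\kappa$ on $D$, we have on $|s|\le\rho_0$
\begin{equation}\label{eq:kernel}
  \T_{\p^n}f=-d^{\,1-\kappa}\Bigg(\sum_{|t|\le\rho_n}\Res\,
  g(t)\frac{(\partial_sK(s,t))^{k-1}}{K(s,t)}\,dt\Bigg)ds^\kappa .
\end{equation}
\end{enumerate}
\end{Theorem}

By (1), the pair $(y_1,y_2)$ is defined near every point of $D$ up to a
common sign. This sign does not affect (3), since $k$ is even. As $X$
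is irreducible over $F$, the expansion \eqref{eq:kernel} determines
$\T_{\p^n}f$.

\begin{proof}
We write $|h|_r$ for the Gauss norm of radius $r$ of a Laurent series,
and $|z|$ for the absolute value of the coordinate of a point
$z\in D\sqcup D'$.

We first recall the behaviour of $\varphi$ near $S$, which is due to
Lubin and Katz; see \cite{GK} for the present generality. Let $A$ be
the annulus $|\pi|<|a|<1$ attached to $R$. By \eqref{eq:local}, $p_1$
maps the part $|a|>\rho_0$ of $A$ isomorphically onto the part
$|t|>\rho_0$ of $D$, with $|t|=|a|$. The same holds for $p_2$, $b$ and
$D'$. Thus $\varphi$ extends to the points $z\in D\sqcup D'$ with
$|z|>\rho_0$ and carries each into the other disc. By
\eqref{eq:local},
\begin{equation}\label{eq:radii}
  |\varphi(z)|\ \begin{cases}
  =|z|^q&\text{if }|z|>\rho_1,\\
  \le\rho_0&\text{if }|z|=\rho_1,\\
  =|\pi|/|z|&\text{if }\rho_0<|z|<\rho_1.\end{cases}
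\end{equation}
The two parts cover $A$ and overlap in $\rho_0<|a|<\rho_1$. Since $p_1$
and $p_2$ are \'etale, we obtain
\begin{equation}\label{eq:fibres}
  \T_\p(z)=\begin{cases}\varphi^{-1}(z)&\text{if }|z|\le\rho_0,\\
  \varphi^{-1}(z)+\varphi(z)&\text{if }|z|\ge\rho_1,\end{cases}
\end{equation}
where the divisor $\varphi^{-1}(z)$ is reduced.

We now prove (1). Let $\E$ be the $\pi$-adic completion of $W((t))$,
with Gauss norm $\|\cdot\|$. Write $\varphi(t)\in\E$ for
$\varphi^*t^\sigma$. By Lemma \ref{lem:phi}, $\varphi'/\pi\in\E^\times$.
Expand
$$
  V(t,z)=K_0(t,t+z)^2=z^2+\sum_{j>2}V_j(t)z^j .
$$
The $V_j$ are differential polynomials in $Q$, so they lie in
$W[[t]][1/p]$. Their norms grow at most exponentially, because
$|j!|\ge|p|^j$. Hence, with $V_2=1$, the quantity
$\mu(r)=\sup_j\|V_j\|r^j$ equals $r^2$ for small $r$.

By \eqref{eq:inv}, the substitution
$y\mapsto y(\varphi)\varphi'^{-1/2}$ carries solutions of the equation
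on $D'$ to solutions of the equation on $D$. Comparing initial
conditions gives the formal identity
$$
  V(t,z)=\frac{V^\sigma\big(\varphi(t),\varphi(t+z)-\varphi(t)\big)}
  {\varphi'(t)\,\varphi'(t+z)} .
$$
Here $\varphi(t+z)-\varphi(t)\in z^q+\pi z\E[[z]]$, and the denominator
is $\pi^2$ times a unit of $\E[[z]]$. Therefore
$$
  \mu(r)\le|\pi|^{-2}\mu\big(\max(r^q,|\pi|r)\big)\qquad(0<r<1).
$$
By iteration, $\mu$ is finite on $(0,1)$, and hence continuous there.
For $r\le|\pi|$ the maximum is $|\pi|r$, and iteration gives
\begin{equation}\label{eq:mu}
  \mu(r)\le r^2\qquad(r\le|\pi|).
\end{equation}
In particular, $K_0(s,t)^2$ converges on $D\times D$. Its
specializations at three distinct small values of $s$ span the products
$y_iy_j$. This proves (1).

It follows that $w=y_2/y_1$ is an \'etale map $D\to\PP^1$. By
\eqref{eq:inv}, the maps $wp_1$ and $w^\sigma p_2$ have the same
Schwarzian derivative on the connected annulus $A$. So they differ by a
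fractional linear transformation, which is unique and hence defined
over $L$. In other words, there is an invertible $m$ for which $K_1$
vanishes on $A$. We use this $m$ from now on. Extend $w$ to $D'$ by the
transform of $w^\sigma$ for which $wp_1=wp_2$. Then $w\varphi=w$, and
each of $K_0(s,t)$ and $K_1(s,t)$ vanishes exactly when $w(s)=w(t)$.

For either kernel, the two Wronskians give
$K\,\partial_s\partial_tK-\partial_sK\,\partial_tK=d$. Thus the zeros
are simple, and along $K=0$ we have
\begin{equation}\label{eq:slope}
  \frac{dt}{ds}=-\frac{\partial_sK}{\partial_tK}
  =\frac{(\partial_sK)^2}d .
\end{equation}

We next prove (2). For $|t|>\rho_0$, the function $K_1(\cdot,t)$ is a
solution on $D'$ that vanishes at $\varphi(t)$. By \eqref{eq:slope},
$$
  K_1(s,t)^2=\frac{\det m}{\varphi'(t)}\,
  V^\sigma\big(\varphi(t),s-\varphi(t)\big).
$$
Put $s=t^q$. By \eqref{eq:local}, $|t^q-\varphi(t)|=|\pi|/r$ on
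$|t|=r$. Hence
$$
  |K_1(t^q,t)^2|_r\le|\det m|\,\mu(|\pi|/r)\big/|\varphi'|_r .
$$
As $r\to1$ we have $|\varphi'|_r\to|\pi|$. By \eqref{eq:mu}, the limit
of the right side is at most $|\pi\det m|$. This is the asserted
integrality.

For $c\in\PP^1(\C_p)$, take a vector field on $\PP^1$ with a double
zero at $c$, and pull it back by $w$. We get $v(t)\partial_t$ on $D$
and $v^*(s)\partial_s$ on $D'$, with
\begin{equation}\label{eq:v}
  v^*(\varphi(t))=v(t)\varphi'(t).
\end{equation}
The square of every nonzero solution on $D$ arises as such a $v$.
Letting $r\to1$ in \eqref{eq:v} gives $\sup|v^*|=|\pi|\sup|v|$. By
symmetry, $\sup|v|=|\pi|\sup|v^*|$. So $v$ is unbounded.

Suppose that a matrix not proportional to $m$ gives a kernel
$\widetilde K_1$ with $\widetilde K_1(t^q,t)^2$ bounded. The product
$K_1\widetilde K_1$ at $(t^q,t)$ is analytic with bounded square, so it
is bounded. Thus every matrix in the pencil spanned by the two over
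$\C_p$ has the boundedness property. The pencil contains a matrix of
rank one. For it we get a bounded product $y^*(t^q)^2y(t)^2$, with
nonzero solutions $y^*$ on $D'$ and $y$ on $D$. Since $|\cdot|_r$ is
multiplicative and nondecreasing in $r$ on power series, $y^2$ is
bounded. This contradiction proves (2).

It remains to prove (3). On $\rho_0<|t|<\rho_1$, the dominant term of
$\varphi(t)$ is a multiple of $t^{-1}$, by \eqref{eq:radii}. Hence
$|\varphi'|_r=|\pi|/r^2$ there. For $r$ in this range, let $\nu$ and
$\nu^*$ be the numbers of points of $w^{-1}(c)$ in $D$ with $|t|<r$ and
in $D'$ with $|s|<|\pi|/r$. These points are double zeros of $v$ and
$v^*$. For all but finitely many $r$, the slopes of the two sides of
\eqref{eq:v} give $-2\nu^*=2\nu-2$, that is,
$$
  \nu+\nu^*=1 .
$$

Now let $z_0\in D\sqcup D'$ with $|z_0|\le\rho_0$, and take $c=w(z_0)$.
Letting $r$ approach $\rho_0$ and $\rho_1$, we see that $z_0$ is the
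only point of $w^{-1}(c)$ with $|z|<\rho_1$. By \eqref{eq:radii}, every
point enters this region under iteration of $\varphi$. So $w^{-1}(c)$
is the union of the sets $Z_j=\varphi^{-j}(z_0)$. For $j\ge1$ the set
$Z_j$ lies on $|z|=\rho_j$, and the $Z_j$ alternate between the two
discs. By \eqref{eq:fibres},
$$
  \T_\p Z_0=Z_1,\qquad \T_\p Z_1=Z_2+(q+1)Z_0,\qquad
  \T_\p Z_j=Z_{j+1}+qZ_{j-1}\quad(j\ge2).
$$
Induction gives $\T_{\p^n}(z_0)=Z_n+Z_{n-2}+\cdots$. This is the
assertion about the zeros of $K(s,\cdot)$.

If $t_i(s)$ are these zeros, then
$\T_{\p^n}f=\sum_ig(t_i)(dt_i/ds)^\kappa ds^\kappa$. By
\eqref{eq:slope},
$$
  \Big(\frac{dt_i}{ds}\Big)^\kappa
  =-d^{\,1-\kappa}\,\frac{(\partial_sK)^{k-1}}{\partial_tK}(s,t_i),
$$
and \eqref{eq:kernel} follows.
\end{proof}

In the last two sections we carry out the first steps of both
procedures on the curves of \cite{Yang} and compare the results with
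the published values.

\section{The operator $T_7$ on $X_{10}^\ast(1)$}

The full Atkin--Lehner quotient of the curve of discriminant $10$ has a
Hauptmodul $t$ with values $0,2,27,\infty$ at elliptic points of orders
$3,2,2,2$; see \cite{Elkies}. We use only these data, with $p=7$.

Write $\varphi^*t=t^7+7\delta(t)$. In the chart $(t-a)^{1/e}$, the
lifting modulo $49$ is regular at a finite elliptic point $a$ exactly
when
$$
  \delta(t)-\frac{(t-a)^7+a-t^7}7
$$
vanishes modulo $7$ to order at least $7(1-1/e)$ at $a$. The polynomial
$$
  \delta=5t^{11}+t^{10}+5t^9+3t^8+3t^7+2t^6+3t^5
$$
satisfies all three conditions. Indeed, modulo $7$ we have
$\delta(0)=0$, $\delta(2)=3$, $\delta(27)=4$ and
$$
  u=t^6+\delta'=-t^4(t-2)^3(t-27)^3 .
$$
In the chart $t^{-1/2}$ at $\infty$, this lifting has a simple pole and
$H=u^{-1}dt^6$ has a double zero. So we have a nonzero solution of
\eqref{eq:first}. By uniqueness, $S=\{\infty\}$ and we have found
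$\varphi$ modulo $49$.

Formula \eqref{eq:Q} now gives the accessory parameter
$$
  \Res_{t=27}Q\,dt\equiv-\frac29-\frac9{50}\equiv4\pmod7 .
$$
This agrees with the value $-953/97200$, which is derived in
\cite{Yang} from the covering of level $3$.

Modulo $7$, formula \eqref{eq:T} reads
$T_7(g\,dt^\kappa)=\mathcal C(u^{1-\kappa}g)\,dt^\kappa$, where
$\mathcal C$ sends $\sum c_jt^j$ to $\sum c_{7j+6}t^j$. In Yang's basis
$$
  \frac{t^j\,dt^\kappa}
  {t^{\lfloor k/3\rfloor}\big((t-2)(t-27)\big)^{\lfloor k/4\rfloor}},
$$
the matrices of $T_7$ modulo $7$ for $k=4,8,12$ are
$$
  3,\qquad -1,\qquad\begin{pmatrix}1&0\\5&0\end{pmatrix}.
$$
They are the reductions of the matrices
$$
  -4,\qquad104,\qquad
  \begin{pmatrix}-22336&17346\\305856&36428\end{pmatrix}
$$
obtained in \cite{Yang2} by means of the Jacquet--Langlands
correspondence.

\section{The operator $T_5$ on $X_6^\ast(1)$}

On the full Atkin--Lehner quotient of the curve of discriminant $6$,
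let $h$ be the Hauptmodul with values $0,1,\infty$ at the elliptic
points of orders $6,2,4$. Here $\chi=1/12$. For $p=5$ the divisor $S$
has orbifold degree $1/6$, so it is the point $h=0$. Put $t=h^{1/6}$
and
$$
  F_1(h)={}_2F_1\Big(\frac1{24},\frac7{24};\frac56;h\Big),\qquad
  F_2(h)={}_2F_1\Big(\frac5{24},\frac{11}{24};\frac76;h\Big).
$$
We may take $y_1=(1-h)^{1/4}F_1(h)$ and $y_2=t(1-h)^{1/4}F_2(h)$.

The matrix $m$ is invertible and unique up to a scalar. The action of
the sixth roots of unity on $t$ therefore forces
$$
  K_1(s,t)=y_2(s)y_2(t)-\lambda\,y_1(s)y_1(t)
$$
for some $\lambda$. Theorem \ref{thm:kernel}(2) gives $|\lambda|=|5|$
and
$$
  \lambda^{-1}hF_2(h^5)F_2(h)-F_1(h^5)F_1(h)\in W[[h]].
$$
The coefficient of $h^6$ yields $\lambda\equiv15\pmod{125}$.

The series $F_1=1+\frac7{480}h+\cdots$ has a single $5$-adic zero $h_0$
with $|h_0|\le|5|$, and $h_0\equiv-15\pmod{125}$. The space $S_{12}$ is
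spanned by $(1-h)^{-3}dt^6$. Taking $n=1$ and $s=0$ in
\eqref{eq:kernel}, we find that the eigenvalue of $T_5$ on it is
$$
  6\cdot5^5\,\lambda^{-6}h_0^2\,F_2(h_0)^{12}\equiv5\pmod{125}.
$$
The value listed in \cite{Yang} is $3630=29\cdot125+5$.

\end{document}
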